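# Sharp balance for Gorenstein cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sather-Wagstaff, Sharif and White gave sufficient conditions for two relative cohomology theories on an abelian category to be balanced. We replace them by necessary and sufficient conditions. We then study their intended application, semidualizing modules, over noetherian local rings. Their hypotheses hold only in the two previously known cases. In positive depth, balance fails in all other cases, while in depth zero our criterion gives new cases in every Krull dimension. This answers both questions of their paper in the negative. We also give a negative answer to the Avramov–Foxby question on composing homomorphisms of finite G-dimension.

## 1. Introduction

### Setting

Let $\mathcal A$ be an abelian category. Subcategories are full, additive and closed under isomorphisms. We write $\mathcal X\perp\mathcal Y$ if $\operatorname{Ext}_{\mathcal A}^{\ge1}(\mathcal X,\mathcal Y)=0$.

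Throughout, $\mathcal X$ and $\mathcal Y$ are closed under extensions, $\mathcal W\subseteq\mathcal X$ is an injective cogenerator, and $\mathcal V\subseteq\mathcal Y$ is a projective generator. This means that $\mathcal X\perp\mathcal W$, that $\mathcal V\perp\mathcal Y$, and that all $X\in\mathcal X$ and $Y\in\mathcal Y$ fit into exact sequences
$$0\to X\to W\to X'\to0,\qquad 0\to Y'\to V\to Y\to0 \tag{1}$$
with $W\in\mathcal W$, $X'\in\mathcal X$, $V\in\mathcal V$, $Y'\in\mathcal Y$.

Let $\operatorname{res}\mathcal X$ be the class of objects with a bounded $\mathcal X$-resolution, and define $\operatorname{cores}\mathcal Y$ dually. Each $M\in\operatorname{res}\mathcal X$ has an $\mathcal X$-resolution $X_\bullet\to M$ that is *proper*, meaning $\operatorname{Hom}(\mathcal X,-)$-exact. Dually, each $N\in\operatorname{cores}\mathcal Y$ has a proper coresolution $N\to Y^\bullet$. Put
$$\operatorname{Ext}^i_{\mathcal X}(M,-)=H^i\operatorname{Hom}(X_\bullet,-),\qquad \operatorname{Ext}^i_{\mathcal Y}(-,N)=H^i\operatorname{Hom}(-,Y^\bullet),$$
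and define $\operatorname{Ext}_{\mathcal W}$ and $\operatorname{Ext}_{\mathcal V}$ likewise. We say that *balance holds* if, for all such $M$ and $N$, both maps
$$\operatorname{Hom}(M,Y^\bullet)\to\operatorname{Hom}(X_\bullet,Y^\bullet)\leftarrow\operatorname{Hom}(X_\bullet,N)$$
are quasi-isomorphisms.

### Previous results

For Gorenstein projective and Gorenstein injective modules, balance was proved by Enochs and Jenda [EJ, 12.1.4] over Gorenstein rings and by Holm [H, 3.6] over all rings. The main theorem of Sather-Wagstaff, Sharif and White [SSW, 6.7] says that balance holds under the following two conditions:

- **(V)** $\operatorname{Ext}_{\mathcal W}^{\ge1}(\operatorname{res}\mathcal W,\mathcal V)=0=\operatorname{Ext}_{\mathcal V}^{\ge1}(\mathcal W,\operatorname{cores}\mathcal V)$.
- **(O)** $\mathcal W\perp\mathcal Y$ and $\mathcal X\perp\mathcal V$.

Further sufficient conditions are due to Lanzilotta and Mendoza [LM, §5]. The most general ones I know are the *balanced systems* of Becerril, Mendoza and Pérez [BMP, §3]. These require, among other things, a cogenerator $\omega$ of $\mathcal X$ and a generator $\nu$ of $\mathcal Y$, in the sense of (1), with $\operatorname{Ext}^1(\omega,\mathcal Y)=0=\operatorname{Ext}^1(\mathcal X,\nu)$. Objects of $\mathcal W$ and $\mathcal V$ are summands of objects of $\omega$ and $\nu$, respectively. So any balanced system forces

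- **(O₁)** $\operatorname{Ext}_{\mathcal A}^1(\mathcal W,\mathcal Y)=0=\operatorname{Ext}_{\mathcal A}^1(\mathcal X,\mathcal V)$.

### New results

**Theorem A.** *The following are equivalent.*

1. *Balance holds.*
2. *The groups $\operatorname{Ext}^1_{\mathcal X}(M,N)$ and $\operatorname{Ext}^1_{\mathcal Y}(M,N)$ are abstractly isomorphic for all $M\in\operatorname{res}\mathcal X$ and $N\in\operatorname{cores}\mathcal Y$.*
3. $\operatorname{Ext}^1_{\mathcal W}(\operatorname{res}\mathcal W,\mathcal Y)=0=\operatorname{Ext}^1_{\mathcal V}(\mathcal X,\operatorname{cores}\mathcal V)$.

*If $\operatorname{Ext}_{\mathcal A}^1(\mathcal W,\mathcal V)=0$, they are also equivalent to:*

4. *Condition (V) holds, and the complexes $\operatorname{Ext}^1_{\mathcal A}(W_\bullet,Y')$ and $\operatorname{Ext}^1_{\mathcal A}(X',V^\bullet)$ have zero cohomology in positive degrees. Here $W_\bullet$ ranges over bounded $\mathcal W$-resolutions, $V^\bullet$ over bounded $\mathcal V$-coresolutions, and $X',Y'$ over the objects occurring in sequences of the form (1).*

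Under (O), the complexes in (4) are zero. So Theorem A contains [SSW, 6.7]. Its proof is short. Most of the paper is spent showing that the improvement is strict and determining when balance holds in the main application.

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. A complex $B\in\mathsf D^b(\operatorname{mod}R)$ is *semidualizing* if $R\to\operatorname{RHom}(B,B)$ is an isomorphism. A semidualizing module is *dualizing* if it has finite injective dimension.

As in [SSW, 6.16], let $B$ and $C$ be semidualizing modules with $C$ in the Bass class of $B$, and put $B'=\operatorname{Hom}(B,C)$. Then $B'$ is semidualizing and $B\otimes^{\mathbf L}B'\simeq C$ [SSW, 6.13]. Take
$$\mathcal W=\mathcal P_B,\qquad\mathcal X=\mathcal{GP}_B,\qquad\mathcal V=\mathcal I_{B'},\qquad\mathcal Y=\mathcal{GI}_{B'}.$$
Here $\mathcal P_B$ consists of the modules $B\otimes P$ with $P$ projective, and $\mathcal I_{B'}$ of the modules $\operatorname{Hom}(B',I)$ with $I$ injective. A module $X$ lies in $\mathcal{GP}_B$ if $X\perp\mathcal P_B$ and $X$ has an exact, $\operatorname{Hom}(-,\mathcal P_B)$-exact coresolution by modules in $\mathcal P_B$. The class $\mathcal{GI}_{B'}$ is defined dually. These classes satisfy our standing hypotheses ([Wh], [SSW, 2.4]). They also satisfy $\mathcal W\perp\mathcal V$ and (V) [SSW, 6.12, 6.15].

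Balance was known for $C\cong R$ [H] and for $C$ dualizing [SSW, 6.18]. Question 6.17 of [SSW] asks whether (O) always holds.

**Theorem B.** *In this situation:*

*(a) Each of (O) and (O₁) holds if and only if $C\cong R$ or $C$ is dualizing.*

*(b) If $\operatorname{depth}R>0$, balance holds if and only if $C\cong R$ or $C$ is dualizing.*

*(c) If $\operatorname{depth}R=0$ and $C_{\mathfrak p}$ is free for all primes $\mathfrak p\ne\mathfrak m$, then balance holds.*

*In particular, if $R$ is Cohen–Macaulay, balance holds if and only if $R$ is artinian, or $C\cong R$, or $C$ is dualizing.*

Parts (a) and (c) give cases of balance that neither [SSW] nor any balanced system covers. Example 5.1 shows that these cases can have nonzero higher cohomology. We do not classify the remaining cases of depth zero.

The main ingredient is the following theorem on thick subcategories.

**Theorem C.** *Let $B$, $B'$ and $C=B\otimes^{\mathbf L}B'$ be semidualizing complexes over a noetherian local ring $R$, with neither $B$ nor $B'$ perfect. Then*
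$$\operatorname{thick}(R,C)\cap\operatorname{thick}(R,B)=\operatorname{thick}(R).$$

Theorem C also answers Question 6.19 of [SSW]; see Corollary 5.2. The modules it produces need not be finitely generated, so we add an explicit finite example. Its last assertion answers the composition question of Avramov and Foxby [AF, (4.8)].

**Theorem D.** *Balance can fail for a pair of finitely generated modules over a one-dimensional complete Cohen–Macaulay local ring. Moreover, there are finite local homomorphisms $\Lambda\to R\to S$ of artinian rings, both of finite G-dimension, whose composite has infinite G-dimension.*

To my knowledge, all three questions were open.

## 2. Proof of Theorem A

We use the following consequences of Auslander–Buchweitz theory [SSW, 1.8, 3.2, 3.3], together with their duals.

- Every $M\in\operatorname{res}\mathcal X$ has a *strict* resolution $0\to W_n\to\dots\to W_1\to X_0$, with $W_i\in\mathcal W$ and $X_0\in\mathcal X$.
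- Strict resolutions, and in particular bounded $\mathcal W$-resolutions, are proper $\mathcal X$-resolutions.
- Proper resolutions are unique up to homotopy equivalence.

The implication (1)⇒(2) is clear.

**(2)⇒(3).** For $M\in\operatorname{res}\mathcal W$ and $Y\in\mathcal Y$ we have
$$\operatorname{Ext}^1_{\mathcal W}(M,Y)=\operatorname{Ext}^1_{\mathcal X}(M,Y)\cong\operatorname{Ext}^1_{\mathcal Y}(M,Y)=0.$$
The other half is dual.

**(3)⇒(1).** If $W_\bullet$ is a bounded $\mathcal W$-resolution, so is each truncation $W_{\ge i-1}$ after reindexing. Hence the first half of (3) is equivalent to
$$H^i\operatorname{Hom}(W_\bullet,Y)=0\quad\text{for all such }W_\bullet,\text{ all }Y\in\mathcal Y,\text{ and all }i\ge1. \tag{2}$$

Let $X_\bullet$ be a strict resolution of $M$, and choose a monomorphism $X_0\to W_0$ with $W_0\in\mathcal W$. Replacing $X_0$ by $W_0$ gives a bounded $\mathcal W$-resolution $W_\bullet$ of $\operatorname{coker}(W_1\to W_0)$.

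For $Y\in\mathcal Y$, the map $\operatorname{Hom}(W_\bullet,Y)\to\operatorname{Hom}(X_\bullet,Y)$ is bijective in positive degrees. It is therefore surjective on cohomology in positive degrees. By (2), the map $\operatorname{Hom}(M,Y)\to\operatorname{Hom}(X_\bullet,Y)$ is a quasi-isomorphism.

By induction on length, the same holds with $Y$ replaced by any bounded complex in $\mathcal Y$, such as a strict coresolution of $N$. The other quasi-isomorphism is dual.

**(3)⇔(4).** Both conditions imply (V), so assume (V). By duality it suffices to compare their first halves. Since $\operatorname{Ext}^1(\mathcal W,\mathcal V)=0$, the second sequence in (1) gives an exact sequence of complexes
$$0\to\operatorname{Hom}(W_\bullet,Y')\to\operatorname{Hom}(W_\bullet,V)\to\operatorname{Hom}(W_\bullet,Y)\to\operatorname{Ext}^1(W_\bullet,Y')\to0.$$
Let $J$ be the image of the middle map. By (V), we have $H^iJ\cong H^{i+1}\operatorname{Hom}(W_\bullet,Y')$ for $i\ge1$. So for $i\geq1$ there are exact sequences
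$$H^{i+1}\operatorname{Hom}(W_\bullet,Y')\to H^i\operatorname{Hom}(W_\bullet,Y)\to H^i\operatorname{Ext}^1(W_\bullet,Y')\to H^{i+2}\operatorname{Hom}(W_\bullet,Y').$$
If the vanishing (2) holds, the third term is zero. Conversely, suppose the third term is always zero. Since $W_\bullet$ is bounded, (2) follows by descending induction on $i$, for all $Y$ simultaneously. ∎

## 3. Proof of Theorem C

The idea is that an operator on a tensor product of vector spaces which has both the form $f_1\otimes1$ and the form $1\otimes f_2$ must be a scalar. We apply this to $\operatorname{Tor}(k,C)=\operatorname{Tor}(k,B)\otimes_k\operatorname{Tor}(k,B')$ in high degrees.

In this section, objects of $\mathsf D=\mathsf D^b(\operatorname{mod}R)$ are represented by their minimal free resolutions, so tensor products are derived. For a complex or graded vector space $M$, write $M_{\ge N}=M/M_{<N}$. Put
$$F(Z)=k\otimes Z,\qquad b=F(B),\qquad b'=F(B').$$
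The functor $F$ is homological, takes values in bounded below graded vector spaces, and preserves tensor products. The space $F(Z)$ is bounded exactly when $Z$ is perfect. Thus $b$ and $b'$ are unbounded.

### Step 1. The functor $-\otimes B'$ is fully faithful on $\operatorname{thick}(R,B)$

This is standard (compare [FST]), but we include the argument. Let $U$ be the cone of the natural map $B\to\operatorname{RHom}(B',C)$. Since $B$ and $C$ are semidualizing, $\operatorname{RHom}(B,U)=0$.

Suppose $U\neq0$. Let $H_s(U)$ be its top homology module and choose $\mathfrak p\in\operatorname{Ass}H_s(U)$. The complex $B_{\mathfrak p}$ is semidualizing, so it has a lowest nonzero homology module $H_i(B)_{\mathfrak p}$. Then
$$H_{s-i}\operatorname{RHom}(B,U)_{\mathfrak p}=\operatorname{Hom}(H_i(B)_{\mathfrak p},H_s(U)_{\mathfrak p})\ne0,$$
a contradiction.

Thus $M\to\operatorname{RHom}(B',M\otimes B')$ is invertible for $M=B$. It is also invertible for $M=R$, hence for all $M\in\operatorname{thick}(R,B)$. Full faithfulness follows by adjunction.

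### Step 2. Passage to Verdier quotients

Put $\mathsf S=\operatorname{thick}(R,B')$ and $\mathsf Q_1=\operatorname{thick}(R,B)/\operatorname{thick}(R)$. For $M\in\operatorname{thick}(R,B)$, the projection $q_N\colon M\otimes B'\to M_{\ge N}\otimes B'$ has its cone in $\mathsf S$. We claim that for every $Z\in\mathsf D$, the rule $f\mapsto q_N^{-1}f$ gives a bijection
$$\varinjlim_N\operatorname{Hom}_{\mathsf D}(Z,M_{\ge N}\otimes B')\cong\operatorname{Hom}_{\mathsf D/\mathsf S}(Z,M\otimes B'). \tag{3}$$

The left side is cohomological in $Z$. It vanishes on $R[n]$ for degree reasons. By Step 1, its value on $B'[n]$ is $\varinjlim H_n(M_{\ge N})=0$. So it vanishes on $\mathsf S$.

A morphism that becomes zero in $\mathsf D/\mathsf S$ factors through an object of $\mathsf S$, and hence dies in the colimit. This proves injectivity. If $s\colon M\otimes B'\to Z'$ has its fibre in $\mathsf S$, then some $q_N$ kills that fibre, so $q_N=gs$ for some $g$. Then $s^{-1}f=q_N^{-1}gf$, which proves surjectivity.

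The same argument, with $R$ in place of $B'$, gives $\operatorname{Hom}_{\mathsf Q_1}(M',M)=\varinjlim\operatorname{Hom}_{\mathsf D}(M',M_{\ge N})$. Together with Step 1 and (3), this shows that $-\otimes B'\colon\mathsf Q_1\to\mathsf D/\mathsf S$ is fully faithful.

Let $\mathsf T\subseteq\mathsf D$ be the triangulated subcategory generated by $R$ and $C$, without adding summands. The essential image of $\mathsf Q_1$ is triangulated and contains $R\cong0$ and $C$. We therefore get an exact functor $M_1\colon\mathsf T\to\mathsf Q_1$ and natural isomorphisms
$$\eta_1\colon Z\to M_1(Z)\otimes B'\quad\text{in }\mathsf D/\operatorname{thick}(R,B').$$
Symmetrically, we get an exact functor $M_2\colon\mathsf T\to\mathsf Q_2=\operatorname{thick}(R,B')/\operatorname{thick}(R)$ and natural isomorphisms
$$\eta_2\colon Z\to B\otimes M_2(Z)\quad\text{in }\mathsf D/\operatorname{thick}(R,B).$$
By full faithfulness,
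$$M_2(Z)=0\quad\text{for }Z\in\mathsf T\cap\operatorname{thick}(R,B). \tag{4}$$

### Step 3. A homological functor recording both descriptions

Let $\mathsf G$ be the category of bounded below graded $k$-vector spaces, with degree-zero maps taken modulo those that vanish in all large degrees. This is the Serre quotient by the bounded spaces. It is abelian, and all its short exact sequences split. The functor $F$ induces homological functors from $\mathsf D$, $\mathsf Q_1$ and $\mathsf Q_2$ to $\mathsf G$.

Using ordinary degree-zero linear maps, define
$$E_1(u,v)=\varinjlim_N\operatorname{Hom}(u,v_{\ge N}\otimes b'),\qquad E_2(u,v)=\varinjlim_N\operatorname{Hom}(u,b\otimes v_{\ge N}).$$
Since $b$ and $b'$ are bounded below, a map that vanishes in large degrees acts as zero in either variable. So $E_1$ and $E_2$ are biadditive functors on $\mathsf G^{\mathrm{op}}\times\mathsf G$. They are exact in each variable, because exact sequences in $\mathsf G$ split.

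Let $\mathsf P$ be the category of tuples $(u,v_1,v_2,\alpha_1,\alpha_2)$ with $u,v_i\in\mathsf G$ and $\alpha_i\in E_i(u,v_i)$. A morphism is a triple $(f,f_1,f_2)$ of morphisms in $\mathsf G$ with $f_i\alpha_i=\alpha_i'f$. By exactness of the $E_i$, componentwise kernels and cokernels inherit unique structure elements $\alpha_i$. Hence $\mathsf P$ is abelian, and exactness in $\mathsf P$ is checked componentwise.

Applying $F$ to the left side of (3) gives maps
$$\tau_1\colon\operatorname{Hom}_{\mathsf D/\mathsf S}(Z,M\otimes B')\to E_1(FZ,FM).$$
These are natural in $Z\in\mathsf D$. They are also natural for chain maps in $M$, since chain maps induce maps of truncations. Morphisms of $\mathsf Q_1$ are composites of chain maps and their inverses, so $\tau_1$ is natural in $M\in\mathsf Q_1$. Define $\tau_2$ symmetrically. Then
$$\Phi(Z)=\bigl(FZ,\ FM_1Z,\ FM_2Z,\ \tau_1(\eta_1),\ \tau_2(\eta_2)\bigr)$$
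defines a functor $\Phi\colon\mathsf T\to\mathsf P$. It is homological because its three components are.

We have $\Phi(R[n])=0$. Writing $C[n]\cong B\otimes R[n]\otimes B'$, we also get
$$\Phi(C[n])\cong O_n:=\bigl(b\otimes k[n]\otimes b',\ b\otimes k[n],\ k[n]\otimes b',\ \mathrm{pr},\ \mathrm{pr}\bigr),$$
where $\mathrm{pr}$ denotes the classes of the projections.

### Step 4. $\operatorname{End}(O_n)=k$, and $\operatorname{Hom}(O_m,O_n)=0$ for $m\neq n$

Suppress the one-dimensional middle factors. A morphism $O_m\to O_n$ is then represented by endomorphisms $f,f_1,f_2$ of $b\otimes b'$, $b$, $b'$, each of degree $m-n$, such that
$$(\pi\otimes1)f=\pi f_1\otimes1,\qquad(1\otimes\pi')f=1\otimes\pi'f_2.$$
Here $\pi\colon b\to b_{\ge N}$ and $\pi'\colon b'\to b'_{\ge N}$ are the projections, for some large $N$. It follows that
$$\pi f_1\otimes\pi'=(\pi\otimes\pi')f=\pi\otimes\pi'f_2.$$
Both $\pi$ and $\pi'$ are nonzero, because $b$ and $b'$ are unbounded. Hence there is $\lambda\in k$ with $\pi f_1=\lambda\pi$ and $\pi'f_2=\lambda\pi'$. If $m\ne n$, then $\lambda=0$ for degree reasons.

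Both $\pi\otimes1$ and $1\otimes\pi'$ kill $f-\lambda$, so the image of $f-\lambda$ lies in the bounded space $b_{<N}\otimes b'_{<N}$. Thus all three of $f,f_1,f_2$ equal $\lambda$ in $\mathsf G$.

### Step 5. Conclusion

We use Ringel's filtration argument for orthogonal bricks [Ri]. Call an object of $\mathsf P$ *cellular* if it has a finite filtration whose quotients are among the $O_n$.

A nonzero morphism from $O_n$ to a cellular object is a monomorphism with cellular cokernel. Indeed, take the first filtration step containing its image. The induced map to the corresponding quotient is nonzero, so it is invertible by Step 4. The remaining quotients filter the cokernel.

Every object of $\mathsf T$ is built from $0$ by finitely many steps $Z'\mapsto Z=\operatorname{cone}(S\to Z')$, with $S$ a shift of $R$ or $C$. Each step gives an exact sequence
$$\Phi S\to\Phi Z'\to\Phi Z\to\Phi(S[1])\to\Phi(Z'[1]).$$
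By induction on the number of steps, $\Phi Z'$ and $\Phi(Z'[1])$ are cellular. The first map then has cellular cokernel, and the last map is zero or a monomorphism. So $\Phi Z$ is cellular for every $Z\in\mathsf T$.

Now let $Z\in\operatorname{thick}(R,C)\cap\operatorname{thick}(R,B)$. Choose $Z'$ with $Z\oplus Z'\in\mathsf T$. The cone of the endomorphism $0\oplus1$ is $Z\oplus Z[1]$, so this object lies in $\mathsf T$.

By (4), the cellular object $\Phi(Z\oplus Z[1])$ has third component zero. Every $O_n$ has nonzero third component, so $\Phi(Z\oplus Z[1])=0$. Hence $FZ$ is bounded and $Z$ is perfect. ∎

## 4. From thick subcategories to modules

We continue over a noetherian local ring $(R,\mathfrak m,k)$. Tensor products are now underived unless marked, and we regard $\mathsf D$ as the category of complexes with bounded, finitely generated homology. Let $E$ be the injective hull of $k$, and put $(-)^\vee=\operatorname{Hom}(-,E)$ and $(-)^*=\operatorname{Hom}(-,R)$.

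The next lemma follows the method of Jørgensen [J] and Iyengar–Krause [IK].

**Lemma 4.1.** *Let $S_1,S_2,Z\in\mathsf D$ be bounded complexes with $Z\notin\operatorname{thick}(S_1,S_2)$. There is a complex $T$ of projective modules such that $S_1\otimes T$ and $S_2\otimes T$ are exact, but $Z\otimes T$ is not.*

*Proof.* Let $\mathsf K$ be the homotopy category of projective modules. For a bounded complex $M\in\mathsf D$ with minimal free resolution $P_M$, the complex $\operatorname{Hom}(P_M^*,T)$ is the product totalization of $P_M\otimes T$.

The cone $U$ of $P_M\to M$ is exact and bounded below, and so is each $U\otimes T_j$. The product totalization of $U\otimes T$ is therefore exact: one lifts a cycle one component at a time, starting in the lowest $U$-degree. Hence
$$\operatorname{Hom}_{\mathsf K}(P_M^*[n],T)\cong H_n(M\otimes T).$$
In particular, $P_M^*$ is compact. The contravariant exact functor $M\mapsto P_M^*$ is fully faithful, so $P_Z^*\notin\operatorname{thick}(\Sigma)$, where $\Sigma=\{P_{S_1}^*,P_{S_2}^*\}$.

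By Neeman's localization theorem [N, §§1–2], there is a triangle $\Gamma\to P_Z^*\to T\to\Gamma[1]$ with $\Gamma$ in the localizing subcategory generated by $\Sigma$, and with no nonzero maps from shifts of $\Sigma$ to $T$. The same theorem says that the compact objects of this localizing subcategory form $\operatorname{thick}(\Sigma)$. So $P_Z^*$ is not a summand of $\Gamma$, and the map $P_Z^*\to T$ is nonzero. ∎

Let $B,B',C$ be the modules of Theorem B. We use the standard facts that a semidualizing module is isomorphic to $R$ if it is cyclic or perfect, and that every $R$-regular element is regular on it.

**Proposition 4.2.** *Let $(A,A')$ be $(B,B')$ or $(B',B)$. Assume that $A'\not\cong R$ and that $C$ is not dualizing. Let $L$ be either $A'$ or $C^\vee$. Then there are exact sequences*
$$0\to X_{n+1}\to A\otimes T_n\to X_n\to0\qquad(n\in\mathbb Z)$$
*with $T_n$ projective, $X_n\in\mathcal{GP}_A$ and $X_n^\vee\in\mathcal{GI}_A$, such that $\operatorname{Tor}_1(L,X_0)$ is nonzero and killed by $\mathfrak m$.*

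*Proof.* Step 1 of Section 3, which does not use non-perfectness, gives $\operatorname{RHom}(A,C)\simeq A'$ and $\operatorname{RHom}(A',C)\simeq A$. In both cases $\operatorname{Tor}_{\ge1}(L,A)=0$. The module $L\otimes A$ is $C$ if $L=A'$, and is $A'^\vee$ if $L=C^\vee$.

Let $K$ be the Koszul complex on generators of $\mathfrak m$. The complexes $Z=K\otimes L\otimes A$ and $K\otimes E$ have homology of finite length. We claim that
$$Z\notin\operatorname{thick}(A,K\otimes E). \tag{5}$$

Suppose otherwise. After extending scalars, we may assume for this claim that $R$ is complete. Let $D$ be a normalized dualizing complex, and put $(-)^\dagger=\operatorname{RHom}(-,D)$. Since $\mathbf R\Gamma_{\mathfrak m}D\simeq E$, we have $K\otimes E\simeq K\otimes D$.

Thus $K\otimes C$ or $K\otimes A'^\dagger$ lies in $\operatorname{thick}(A,D)$. Applying $\operatorname{RHom}(A,-)$ shows that $K\otimes A'$ or $K\otimes C^\dagger$ lies in $\operatorname{thick}(R,A^\dagger)$.

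The complexes $A^\dagger$ and $C^\dagger$ are semidualizing [C, 2.12], and Hom evaluation gives
$$A^\dagger\simeq\operatorname{RHom}(A',C)^\dagger\simeq A'\otimes^{\mathbf L}C^\dagger.$$
The module $A'$ is not perfect. Nor is $C^\dagger$, since otherwise $C\simeq C^{\dagger\dagger}$ would have finite injective dimension. Theorem C now shows that $K\otimes A'$ or $K\otimes C^\dagger$ is perfect. Applying $k\otimes^{\mathbf L}-$ shows that this is false. This proves (5).

Let $T'$ be the complex provided by (5) and Lemma 4.1, and put $T=K\otimes T'$. Then $A\otimes T$ and $E\otimes T$ are exact. The homology of $L\otimes A\otimes T$ is nonzero and killed by $\mathfrak m$. We need two more properties of $T$.

*(i) $I\otimes T$ is exact for every injective module $I$.* We know this for $I=E$. For $\mathfrak p\ne\mathfrak m$, the complex $E(R/\mathfrak p)\otimes K$ is contractible. Every injective module is a direct sum of modules $E(R/\mathfrak p)$.

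*(ii) $\operatorname{Hom}(T,P)$ is exact for every projective module $P$.* The complex $\operatorname{Hom}(T,\widehat R)\cong(E\otimes T)^\vee$ is exact. Hence so is $\operatorname{Hom}(T,\widehat R^J)$ for every set $J$.

Choose a free module $P'$ and a map $P'\to\widehat R^J$ that is bijective modulo $\mathfrak m$. For $J$ large enough, $P$ is a summand of $P'$. The cone $U$ of this map is a bounded complex of flat modules with $k\otimes U$ exact. Since $K^*\in\operatorname{thick}(k)$, the bounded complex $K^*\otimes U$ is exact. As $T'$ consists of projectives, $\operatorname{Hom}(T,U)\cong\operatorname{Hom}(T',K^*\otimes U)$ is exact. Hence $\operatorname{Hom}(T,P')$ is exact, which proves (ii).

Put $X_n=\operatorname{coker}(A\otimes T_{n+1}\to A\otimes T_n)$. By (ii), the complex $\operatorname{Hom}(A\otimes T,A\otimes P)\cong\operatorname{Hom}(T,P)$ is exact. Since $\mathcal P_A\perp\mathcal P_A$, dimension shifting gives $X_n\perp\mathcal P_A$. So $X_n\in\mathcal{GP}_A$.

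Similarly, $(A\otimes T)^\vee\cong\operatorname{Hom}(A,T^\vee)$ is an exact complex in $\mathcal I_A$. For $I$ injective we have $A\otimes\operatorname{Hom}(A,I)\cong I$, so
$$\operatorname{Hom}\bigl(\operatorname{Hom}(A,I),(A\otimes T)^\vee\bigr)\cong(I\otimes T)^\vee.$$
This is exact by (i). Hence $X_n^\vee\in\mathcal{GI}_A$.

Finally, $\operatorname{Tor}_1(L,X_n)\cong H_{n+1}(L\otimes A\otimes T)$. After shifting $T$, this is nonzero for $n=0$. ∎

## 5. Proof of Theorem B

Since $C\cong B\otimes B'$, we have $C\cong R$ if and only if $B\cong R\cong B'$.

**Proof of (a).** If $C\cong R$, then (O) is trivial. If $C$ is dualizing, then $R$ is Cohen–Macaulay and (O) holds by [SSW, 6.18]. Clearly (O) implies (O₁).

Suppose $C$ is neither free nor dualizing. Then Proposition 4.2 applies, with $L=A'$, to at least one of the two orderings $(A,A')$. It gives
$$\operatorname{Ext}^1(X_0,A'^\vee)\cong\operatorname{Tor}_1(A',X_0)^\vee\cong\operatorname{Ext}^1(A',X_0^\vee)\ne0.$$
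If $(A,A')=(B,B')$, the first group shows that $\operatorname{Ext}^1(\mathcal X,\mathcal V)\ne0$. If $(A,A')=(B',B)$, the last group shows that $\operatorname{Ext}^1(\mathcal W,\mathcal Y)\ne0$. So (O₁) fails.

**Proof of (b).** If $C$ is free or dualizing, balance follows from (a) and Theorem A.

Otherwise, keep the modules just constructed, put $X=X_1$, and choose a regular element $x\in\mathfrak m$. The module $\operatorname{Tor}_1(A',X_0)$ embeds in $A'\otimes X$ and is killed by $\mathfrak m$. So $x$ is not injective on $A'\otimes X$, and hence is not surjective on $(A'\otimes X)^\vee$.

Suppose $(A,A')=(B,B')$. The module $N=(B'/xB')^\vee$ has the $\mathcal V$-coresolution $B'^\vee\xrightarrow{x}B'^\vee$. Therefore
$$\operatorname{Ext}^1_{\mathcal Y}(X,N)=(B'\otimes X)^\vee/x(B'\otimes X)^\vee\ne0=\operatorname{Ext}^1_{\mathcal X}(X,N). \tag{6}$$

Suppose $(A,A')=(B',B)$. The module $M=B/xB$ has the $\mathcal W$-resolution $B\xrightarrow{x}B$. Therefore
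$$\operatorname{Ext}^1_{\mathcal X}(M,X^\vee)=(B\otimes X)^\vee/x(B\otimes X)^\vee\ne0=\operatorname{Ext}^1_{\mathcal Y}(M,X^\vee).$$
In both cases balance fails.

**Proof of (c).** We verify condition (4) of Theorem A. Recall that (V) and $\mathcal W\perp\mathcal V$ hold.

First, every module $M$ of finite flat dimension satisfies
$$\operatorname{Tor}_{\ge1}(k,M)=0. \tag{7}$$
Indeed, tensor evaluation gives $\operatorname{RHom}(k,M)\simeq\operatorname{RHom}(k,R)\otimes_k(k\otimes^{\mathbf L}M)$. The left side has no homology in positive homological degrees, while $\operatorname{Hom}(k,R)\neq0$.

Next, $B$ and $B'$ are locally free away from $\mathfrak m$, because their tensor product is locally free of rank one there. So there is an $s$ such that multiplication by any element of $\mathfrak m^s$, on $B$ or on $B'$, factors through a free module. Consequently, for all modules $X$ and $Y$, the modules $\operatorname{Ext}^1(B,Y)$ and $\operatorname{Tor}_1(B',X)$ have finite filtrations whose quotients are $k$-vector spaces.

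Let $W_\bullet$ be a bounded $\mathcal W$-resolution. By properness, $P_\bullet=\operatorname{Hom}(B,W_\bullet)$ is a bounded projective resolution of some module $M$, and $W_\bullet\cong B\otimes P_\bullet$. Hence
$$H^i\operatorname{Ext}^1(W_\bullet,Y)\cong\operatorname{Ext}^i\bigl(M,\operatorname{Ext}^1(B,Y)\bigr).$$
For a $k$-vector space $U$ and $i\ge1$, equation (7) gives $\operatorname{Ext}^i(M,U)\cong\operatorname{Hom}_k(\operatorname{Tor}_i(k,M),U)=0$. So the displayed group vanishes for $i\ge1$.

Let $V^\bullet$ be a bounded $\mathcal V$-coresolution. Then $I^\bullet=B'\otimes V^\bullet$ consists of injectives, and $V^\bullet\cong\operatorname{Hom}(B',I^\bullet)$. Since $(I^\bullet)^\vee\cong\operatorname{Hom}(V^\bullet,B'^\vee)$, properness shows that $I^\bullet$ is a bounded injective resolution of some module $N$. Hence
$$H^i\operatorname{Ext}^1(X,V^\bullet)\cong\operatorname{Ext}^i\bigl(\operatorname{Tor}_1(B',X),N\bigr).$$
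The module $N^\vee$ has finite flat dimension, so (7) gives $\operatorname{Ext}^i(k,N)^\vee\cong\operatorname{Tor}_i(k,N^\vee)=0$ for $i\ge1$. So this displayed group also vanishes for $i\ge1$. ∎

**Example 5.1.** Fix $d\ge2$. Let $Q$ be the completed $(d+1)$st Veronese subring of $k[x_1,\dots,x_d]$. It is a non-Gorenstein Cohen–Macaulay isolated singularity. For a system of parameters $\mathbf y$, put
$$R=Q\ltimes Q/(\mathbf y),\qquad B=R,\qquad B'=C=\omega_Q\otimes_QR.$$
The ring $R$ has dimension $d$ and depth $0$, and it is regular away from $\mathfrak m$. Since $\operatorname{pd}_QR<\infty$, the module $C$ is semidualizing [C, §5]. It is not cyclic, and it is not dualizing because $R$ is not Cohen–Macaulay. By Theorem B, balance holds although (O₁) fails.

The higher cohomology here is nonzero. For a prime $\mathfrak p$ of height $d-1$, we have $k(\mathfrak p)\in\operatorname{res}\mathcal W$ and $R_{\mathfrak p}\in\operatorname{cores}\mathcal V$, and
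$$\operatorname{Ext}_{\mathcal X}^{d-1}(k(\mathfrak p),R_{\mathfrak p})\cong\operatorname{Ext}_{R_{\mathfrak p}}^{d-1}(k(\mathfrak p),R_{\mathfrak p})\ne0.$$

Question 6.19 of [SSW] asks whether the four containments below always hold. Recall that $X$ lies in the Auslander class $\mathcal A_C$ if $\operatorname{Tor}_{\geq1}(C,X)=0$ and $X\to\operatorname{RHom}(C,C\otimes X)$ is invertible. The Bass class $\mathcal B_C$ is defined dually.

**Corollary 5.2.** *Let $B$ and $C$ be as in Theorem B, with $B\not\cong C$.*

*(a) If $C$ is not dualizing, then $\mathcal{GP}_B\not\subseteq\mathcal{GP}_C$ and $\mathcal{GI}_B\not\subseteq\mathcal{GI}_C$.*

*(b) If $B\not\cong R$, then $\mathcal A_C\not\subseteq\mathcal A_B$ and $\mathcal B_C\not\subseteq\mathcal B_B$.*

*Proof.* Note that $B'\not\cong R$.

(a) Proposition 4.2 with $A=B$ and $L=C^\vee$ gives $X_0\in\mathcal{GP}_B$ with $X_0^\vee\in\mathcal{GI}_B$ and
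$$\operatorname{Ext}^1(X_0,C\otimes\widehat R)\cong\operatorname{Tor}_1(C^\vee,X_0)^\vee\cong\operatorname{Ext}^1(C^\vee,X_0^\vee)\ne0.$$
Since $C^\vee\in\mathcal I_C$, we get $X_0^\vee\notin\mathcal{GI}_C$. The flat module $\widehat R$ has finite projective dimension, because $\dim R<\infty$. So $C\otimes\widehat R\in\operatorname{res}\mathcal P_C$, and therefore $X_0\notin\mathcal{GP}_C$.

(b) By Theorem C, $B\notin\operatorname{thick}(R,C)$. Lemma 4.1 gives an exact complex $T$ of projectives with $C\otimes T$ exact and $B\otimes T$ not exact. Since $\operatorname{Hom}(C,C\otimes T)\cong T$ is exact, dimension shifting shows that every cokernel $X$ in $T$ lies in $\mathcal A_C$. Then $X^\vee\in\mathcal B_C$ by duality. Some such $X$ has $\operatorname{Tor}_1(B,X)\ne0$. For this $X$ we have $X\notin\mathcal A_B$ and $X^\vee\notin\mathcal B_B$. ∎

## 6. Proof of Theorem D

For a square-zero $r\times r$ matrix $f$ and a module $N$, write $H(f;N)=\ker f/\operatorname{im}f$, computed on $N^r$.

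We start from an example of Hughes, Jorgensen and Şega [HJS, 2.4], with their parameter equal to $1$; see also [L, §4]. Let $k$ be a field, and let $\Lambda$ be the quotient of $k[x_1,\dots,x_5]$ by
$$x_1^2,\ x_2^2,\ x_4^2,\ x_5^2,\ x_2x_3,\ x_3x_5,\ x_4x_5,\ x_2(x_1+x_4),\ x_3(x_1+x_4),\ x_2x_5-x_1x_3,\ x_3^2-x_1x_5.$$
This ring has Hilbert series $1+5t+4t^2$. The matrix $d=\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}$ satisfies
$$d^2=0,\qquad H(d;\Lambda)=0,\qquad H(d^{\mathsf t};\Lambda)\ne0.$$
With $\Lambda^\vee=\operatorname{Hom}_k(\Lambda,k)$, duality gives $H(d;\Lambda^\vee)\neq0$.

Put $R=\Lambda\otimes_k\Lambda$. We imitate the tensor product of matrix factorizations. For square-zero $2\times2$ matrices $f,g$ over $\Lambda$, use Kronecker products to define the $8\times8$ matrix
$$f*g=\begin{pmatrix}f\otimes1&1\otimes g\\1\otimes g&-f\otimes1\end{pmatrix}$$
over $R$. It has square zero, and $(f*g)^{\mathsf t}=f^{\mathsf t}*g^{\mathsf t}$. The Künneth formula for $\mathbb Z/2$-graded complexes of vector spaces gives
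$$H(f*g;N\otimes_kN')\cong\bigl(H(f;N)\otimes_kH(g;N')\bigr)^2. \tag{8}$$

Let $\delta=d*d^{\mathsf t}$ and $X=\operatorname{coker}\delta$. By (8), $H(\delta;R)=0=H(\delta^{\mathsf t};R)$. So the periodic complex defined by $\delta$ is totally acyclic, and $X$ is totally reflexive over $R$.

The module $C=\Lambda^\vee\otimes_k\Lambda$ is semidualizing over $R$, again by the Künneth formula. By (8),
$$\operatorname{Tor}_i^R(C,X)=H(\delta;C)\cong\bigl(H(d;\Lambda^\vee)\otimes_kH(d^{\mathsf t};\Lambda)\bigr)^2\ne0\qquad(i\ge1). \tag{9}$$

**Failure of balance.** Over $R[[t]]$, put
$$\delta_t=\begin{pmatrix}\delta&t\\0&-\delta\end{pmatrix},\qquad M=\operatorname{coker}\delta_t.$$
The periodic complex defined by $\delta_t$ is an extension of two totally acyclic complexes, so $M$ is totally reflexive. The module $C[[t]]\otimes M$ contains
$$H(\delta_t;C[[t]])\cong H(\delta;C)[[t]]\big/\,t\,H(\delta;C)[[t]],$$
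which is nonzero and killed by $t$.

Take $B=R[[t]]$, $B'=C[[t]]$ and $x=t$. The computation (6) shows that balance fails for $M$ and the finite length module $N=(B'/tB')^\vee$.

**Failure of composition.** Let $\Lambda\to R$ be the inclusion of the first factor, and put $S=R\ltimes X$. A finite local homomorphism has finite G-dimension exactly when its target has finite G-dimension as a module over its source [AF]. The ring $R$ is free over $\Lambda$, and $S$ is totally reflexive over $R$. So both maps $\Lambda\to R\to S$ have finite G-dimension.

On the other hand, $\operatorname{Hom}_\Lambda(R,\Lambda)\cong\Lambda\otimes_k\Lambda^\vee\cong C^\vee$. By (9),
$$\operatorname{Ext}^i_\Lambda(X,\Lambda)\cong\operatorname{Ext}_R^i(X,C^\vee)\cong\operatorname{Tor}_i^R(C,X)^\vee\ne0\qquad(i\ge1).$$
Since $X$ is a $\Lambda$-summand of $S$, the G-dimension of $S$ over $\Lambda$ is infinite. ∎

## References

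- [AF] L. L. Avramov, H.-B. Foxby, *Ring homomorphisms and finite Gorenstein dimension*, Proc. London Math. Soc. 75 (1997).
- [BMP] V. Becerril, O. Mendoza, M. A. Pérez, *Balanced systems for Hom*, arXiv:2203.12140.
- [C] L. W. Christensen, *Semi-dualizing complexes and their Auslander categories*, Trans. Amer. Math. Soc. 353 (2001).
- [EJ] E. E. Enochs, O. M. G. Jenda, *Relative Homological Algebra*, de Gruyter, 2000.
- [FST] A. J. Frankild, S. Sather-Wagstaff, A. Taylor, *Relations between semidualizing complexes*, J. Commut. Algebra 1 (2009).
- [H] H. Holm, *Gorenstein derived functors*, Proc. Amer. Math. Soc. 132 (2004).
- [HJS] M. T. Hughes, D. A. Jorgensen, L. M. Şega, *Acyclic complexes of finitely generated free modules over local rings*, Math. Scand. 105 (2009).
- [IK] S. Iyengar, H. Krause, *Acyclicity versus total acyclicity for complexes over noetherian rings*, Doc. Math. 11 (2006).
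- [J] P. Jørgensen, *The homotopy category of complexes of projective modules*, Adv. Math. 193 (2005).
- [L] J. Lyle, *On the totally acyclic condition and the Auslander–Reiten conjecture*, arXiv:2610.00022.
- [LM] M. Lanzilotta, O. Mendoza, *Relative Igusa–Todorov functions and relative homological dimensions*, arXiv:1608.04649.
- [N] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).
- [Ri] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).
- [SSW] S. Sather-Wagstaff, T. Sharif, D. White, *Gorenstein cohomology in abelian categories*, arXiv:0706.3739. Numbering follows the arXiv version.
- [Wh] D. White, *Gorenstein projective dimension with respect to a semidualizing module*, arXiv:math/0611711.
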